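\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{examp}[theor]{Example}

\newcommand{\trid}{\triangleright}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\arr}[3]{#1\xrightarrow{\,#2\,}#3}

\begin{document}
\title[Classification of comtes]{Classification of comtes, and welded knots with the same peripheral system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the self-indexed graphs and comtes of Gra\~na and Turaev. Up to isotopy, a
self-indexed graph is the same thing as a finitely presented quandle, and a comte is such a
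quandle together with a class in its second homology. It follows that the comte of a virtual
link is equivalent to its peripheral system, and that it is a complete invariant of all
oriented classical links. We then show that completeness fails for welded knots. Every
nontrivial torus knot, two-bridge knot or, more generally, $(1,1)$-knot shares its comte and
its peripheral system with infinitely many non-classical welded knots. This answers in the
negative the question whether the peripheral system classifies welded knots.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Outline}
A self-indexed graph is a finite oriented graph whose arrows are labeled by its own vertices,
and a comte is such a graph carrying an integral flow. Gra\~na and Turaev \cite{gt} introduced
these objects, defined their isotopy, and assigned a comte to each classical or welded link.
They proved that the self-indexed graph of a non-splittable oriented link $L$ determines $L$
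up to the ambiguity $L\leftrightarrow\overline L$, where $\overline L$ is the mirror image with
all orientations reversed. They left open whether the flow removes this ambiguity. In this
paper we determine exactly what information a comte carries.

We first classify all comtes, whether or not they come from links. A flow defines a class in
the second homology of the quandle of the graph. The quandle and this class form a complete
isotopy invariant, and every possible value occurs (Theorem~\ref{th:class}). Winter \cite{wi}
has proved a geometric counterpart of the statement without flows: ribbon knots of dimension
$\ge2$ with isomorphic quandles become equivalent after trivial handles are added.

We then turn to links. Two virtual links have isotopic comtes if and only if their peripheral
systems are isomorphic (Proposition~\ref{pr:per}). Hence the comte distinguishes all oriented
classical links, splittable or not (Corollary~\ref{co:links}). This settles the question of
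\cite{gt}. The idea behind this corollary is due to Eisermann \cite{e1}, who showed that a
class in the second homology of the knot quandle supplies the missing orientation.

It is natural to ask whether the comte also distinguishes all welded knots. By the above, this
is equivalent to asking whether the peripheral system is a complete invariant of welded knots.
That problem is recorded as open by Altmann, Anghel and Faria Martins \cite[\S1.1.1]{aaf}.
We show that the answer is no, and that the invariant is not even finite-to-one over classical
knots. For instance, infinitely many welded knots have the group, meridian and longitude of
the trefoil (Theorem~\ref{th:weld}).

Our examples are told apart by the second homotopy module of the Wirtinger complex. Second
homotopy information was used for welded knots in \cite{kf,aaf}, to separate knots with the
same group. Exotic $2$-complexes with the trefoil group were found by Dunwoody \cite{du} and
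by Harlander and Jensen \cite{hj}. The device of distinguishing stably free modules by reduction
modulo primes is due to Berridge and Dunwoody \cite{bd}, and our proof of non-freeness is a
leading coefficient argument of the kind used by Stafford \cite{st}. The new point is to
realize such modules by welded knots without changing the peripheral system.

\subsection{Definitions}
We follow \cite{gt}. A \emph{self-indexed graph} $\G$ has finite sets $V$ of vertices and $E$
of arrows, and source, target and label maps $s,t,\ell:E\to V$. We write $\arr bac$ for an
arrow from $b$ to $c$ with label $a$. A \emph{flow} is a map $I:E\to\ZZ$ which is a $1$-cycle
of the underlying graph. The pair $(\G,I)$ is a \emph{comte}.

A \emph{quandle} is a set with an operation $\trid$ such that the maps $y\mapsto x\trid y$
are bijective, $x\trid x=x$, and $x\trid(y\trid z)=(x\trid y)\trid(x\trid z)$. The quandle
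$Q(\G)$ and the group $\pi(\G)$ are both generated by $V$. Each arrow $\arr bac$ imposes the
relation $a\trid b=c$ on the former and $aba^{-1}=c$ on the latter.

A virtual link is represented by a Gauss diagram. The vertices of its comte are the arcs into
which the arrowheads cut the circles. Suppose that an arrow of the diagram has its tail on the
arc $a$, and that its head separates an incoming arc $b$ from an outgoing arc $c$. It
contributes $\arr bac$ with flow $1$ if it is positive, and $\arr cab$ with flow $-1$ if it is
negative. A \emph{welded link} is a Gauss diagram considered up to the Reidemeister moves and
the exchange of adjacent tails. The isotopy class of its comte is well defined \cite{gt}.

\subsection{Moves}
A \emph{square} in $\G$ consists of five arrows
\begin{equation}\label{eq:sq}
\arr bat,\qquad \arr cau,\quad \arr utv,\quad \arr cbr,\quad \arr rav .
\end{equation}
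The last four are its \emph{sides}. Its \emph{boundary} is the cycle which has coefficient $1$
on the first two sides and $-1$ on the other two. \emph{Isotopy} of comtes is generated by
isomorphisms and the following moves.
\begin{itemize}
\item[R0] Delete a vertex of valence $1$ which labels no arrow, together with its arrow.
\item[R1] Contract an arrow labeled by one of its endpoints. For a loop this means deleting it.
\item[R2] Merge two distinct arrows with a common label and a common source (or target),
identifying their other endpoints and adding their flows.
\item[R3(a)] In a square made of five distinct arrows, delete a side with flow $0$.
\item[R3(b)] Add to the flow a multiple of the boundary of a square made of five distinct arrows.
\end{itemize}
Vertices are allowed to coincide in all of these. Isotopy of self-indexed graphs is defined by
ignoring the flows.

By the inverse of R2, any arrow can be given a parallel copy with the same label and flow $0$.
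We can make such copies, apply a move, and merge the copies back. Therefore R3(b) is available
for squares whose arrows are not distinct. Likewise, a missing side may be added with flow $0$
even when the four given arrows are not distinct.

\section{Classification of self-indexed graphs and comtes}
\subsection{The fundamental class of a comte}
For a quandle $Q$, set
\begin{align*}
\partial(x,y)&=(x\trid y)-(y),\\
\partial(x,y,z)&=(x,z)+(x\trid y,x\trid z)-(y,z)-(x,y\trid z).
\end{align*}
The second quandle homology group $H_2^Q(Q)$ of \cite{cjkls} is the group of cycles in
$\ZZ[Q\times Q]$ modulo all elements $\partial(x,y,z)$ and $(x,x)$. For a comte $(\G,I)$, the
chain $\sum_{e}I(e)\,(\ell(e),s(e))$ is a cycle, because $I$ is a flow. We call its class
$[I]\in H_2^Q(Q(\G))$ the \emph{fundamental class}.

\begin{theor}\label{th:class}
\textup{(i)} Two comtes $(\G,I)$ and $(\G',I')$ are isotopic if and only if some isomorphism
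$Q(\G)\to Q(\G')$ carries $[I]$ to $[I']$.

\textup{(ii)} Two self-indexed graphs are isotopic if and only if their quandles are isomorphic.

\textup{(iii)} Every pair $(Q,\alpha)$, with $Q$ a finitely presented quandle and
$\alpha\in H_2^Q(Q)$, arises from a comte.
\end{theor}

The proof is given in \S\ref{ss:proof}, after a lemma.

\subsection{Consequences of the relations}
We show that whatever holds in $Q(\G)$ can be inserted into $\G$ by an isotopy.

\begin{lemma}\label{lm:tietze}
Let $a,b,c$ be vertices of a comte $(\G,I)$.

\textup{(i)} If $b=c$ in $Q(\G)$, then identifying $b$ with $c$ gives an isotopic comte.

\textup{(ii)} If $a\trid b=c$ in $Q(\G)$, then adding an arrow $\arr bac$ with flow $0$ gives
an isotopic comte.
\end{lemma}
\begin{proof}
Consider four operations, in which all new arrows have flow $0$.
\begin{enumerate}
\item Attach an arrow with a prescribed label and a prescribed source (or target), whose other
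endpoint is a new vertex.
\item Attach a loop $\arr xxx$ at a vertex $x$.
\item Perform a merge R2.
\item Given the arrows of \eqref{eq:sq} other than $\arr utv$, add $\arr utv$.
\end{enumerate}
Each is an isotopy, and each comes with a map from the old graph to the new one. List the
finitely many instances of (1)--(4) present in $\G$. Carry them out one after another on their
images, skipping a merge if the two arrows have already been merged. Repeat this with the
resulting graph, and so on. We get a sequence $\G=\G_0\to\G_1\to\cdots$, each step of which is
a single operation. Let $\G_\infty$ be its direct limit and $V_\infty$ the set of vertices of
$\G_\infty$.

Let $x,y\in V_\infty$. By (1) and (3), there is exactly one arrow with label $x$ and source $y$,
and exactly one with label $x$ and target $y$. Define $x\trid y$ to be the target of the
former. Then $y\mapsto x\trid y$ is bijective. Operation (2) gives $x\trid x=x$, and (4) gives
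self-distributivity. So $V_\infty$ is a quandle, and the map $V\to V_\infty$ extends to a
homomorphism $Q(\G)\to V_\infty$. Hence, for large $n$, the vertices $b,c$ have the same image
in $\G_n$ in case (i). In case (ii), $\G_n$ contains an arrow $\arr bac$ on the images of
$a,b,c$.

Let $\G^*$ be the modified comte described in (i) or (ii). Operations (1)--(4) remain legal
after vertices are identified or an extra arrow is added. We can therefore apply the first $n$
operations to $\G^*$. The result is $\G_n$ with the same modification. In case (i) this is
$\G_n$ itself. In case (ii) it is carried to $\G_n$ by one move R2. Thus $\G^*$ and $\G$ are
both isotopic to $\G_n$, with their flows.
\end{proof}

\subsection{Proof of Theorem \ref{th:class}}\label{ss:proof}
Each move induces an isomorphism of quandles \cite[\S2.2]{gt}. We check that it preserves the
fundamental class. The moves R0 and R3(a) remove an arrow with flow $0$. The arrow removed by
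R1 contributes a multiple of some $(x,x)$. The two arrows in R2 give the same element of
$Q\times Q$. Finally, R3(b) changes the cycle by a multiple of $\partial(a,b,c)$. This proves
the ``only if'' statements.

Now fix a quandle $Q$. For a finite subset $W\subset Q$, let $\Gamma_W$ be the self-indexed
graph with vertex set $W$ and one arrow $\arr yx{x\trid y}$ for each pair $(x,y)$ such that
$x,y,x\trid y\in W$. A flow on $\Gamma_W$ is a cycle in $\ZZ[Q\times Q]$ supported on these pairs.

Let $(\G,I)$ be a comte with $Q(\G)=Q$. Let $W$ be the image of $V$ in $Q$, and let $\zeta$ be
the cycle defining $[I]$. Using Lemma~\ref{lm:tietze} and R2, we identify vertices with the same
image, merge parallel arrows with the same label, and add the missing arrows. This shows that
$(\G,I)$ is isotopic to $(\Gamma_W,\zeta)$, and that $Q(\Gamma_W)\to Q$ is an isomorphism.

Suppose that $w\notin W$ satisfies $w=x\trid y$ or $x\trid w=y$ for some $x,y\in W$. By the
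inverse of R0 and Lemma~\ref{lm:tietze}(ii), the comte $(\Gamma_W,\zeta)$ is isotopic to
$(\Gamma_{W\cup\{w\}},\zeta)$, and $Q(\Gamma_{W\cup\{w\}})\to Q$ is again an isomorphism. Call a
set obtained from $W$ by finitely many such steps an \emph{extension} of $W$. Since $W$
generates $Q$, every finite subset of $Q$ lies in an extension of $W$.

Let $(\G',I')$ be a second comte, with $Q(\G')$ identified with $Q$ so that $[I']=[I]$. Define
$W'$ and $\zeta'$ in the same way. Then
\begin{equation}\label{eq:diff}
\zeta'-\zeta=\sum_i n_i\,\partial(x_i,y_i,z_i)+\sum_j m_j\,(w_j,w_j).
\end{equation}
Let $F$ be the finite set consisting of the $w_j$ and of the elements
\[
x_i,\quad y_i,\quad z_i,\quad x_i\trid y_i,\quad x_i\trid z_i,\quad y_i\trid z_i,\quad
x_i\trid(y_i\trid z_i).
\]
Choose an extension $U_1$ of $W$ containing $W'\cup F$, and an extension $U_2$ of $W'$
containing $W$. Since $U_1\supset W'$, the steps that build $U_2$ can be performed starting
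from $U_1$, omitting those whose element is already present. So $U=U_1\cup U_2$ is an extension
of $W$. By symmetry it is an extension of $W'$.

Our two comtes are thus isotopic to $(\Gamma_U,\zeta)$ and $(\Gamma_U,\zeta')$. Each
$\partial(x_i,y_i,z_i)$ is the boundary of a square of $\Gamma_U$, so its multiples can be added
to the flow by R3(b). The flow on a loop $(w_j,w_j)$ can be changed at will by R1 and its
inverse. By \eqref{eq:diff}, this proves (i). Taking zero flows gives (ii).

For (iii), take a finite presentation of $Q$. Introduce a vertex for each generator and each
subterm of the relations, and an arrow for each occurrence of $\trid$ or its inverse. Identify
the two sides of every relation. The resulting graph has quandle $Q$. As above, we can replace
it by a graph $\Gamma_U$ with $U$ so large that $\Gamma_U$ supports a cycle representing
$\alpha$. This cycle is the required flow. \qed

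\begin{corol}
No algorithm decides whether a comte is isotopic to the comte with one vertex and no arrows.
\end{corol}
\begin{proof}
Consider the groups which have a finite Wirtinger presentation and abelianization $\ZZ$. It is
undecidable whether a given finite presentation of such a group presents $\ZZ$
\cite[Theorem~1.1 and \S2]{ggs}. Given one, search through Tietze transformations until a
Wirtinger presentation appears, and subdivide its relations. This produces a connected graph
$\G$ with the given group. That group acts transitively on $Q(\G)$, and each vertex fixes
itself. So $Q(\G)$ is a point if and only if $\pi(\G)\cong\ZZ$. Now apply
Theorem~\ref{th:class} to $(\G,0)$.
\end{proof}

\section{Comtes of virtual and classical links}
\subsection{Homology and stabilizers}
Let $Q=Q(\G)$. The group $\pi=\pi(\G)$ also has the presentation
$\langle Q\mid xy=(x\trid y)x\rangle$, since both presentations have the same universal
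property. It acts on $Q$ by $x\cdot y=x\trid y$, and the orbits correspond to the components of
$\G$. Choose a vertex $a_i$ in each component and let $P_i\subset\pi$ be its stabilizer. The
element $a_i$ is central in $P_i$. The next lemma is a form of Eisermann's Hurewicz theorem for
quandles \cite{e2}.

\begin{lemma}\label{lm:hur}
There is a natural isomorphism $H_2^Q(Q)\cong\bigoplus_i(P_i/\langle a_i\rangle)^{\rm ab}$.
Consider a closed edge path at $a_i$ which traverses arrows with labels $y_1,\dots,y_n$ in the
directions $\ep_1,\dots,\ep_n\in\{\pm1\}$. Its class is sent to
$y_n^{\ep_n}\cdots y_1^{\ep_1}\in P_i$.
\end{lemma}
\begin{proof}
Take the covering of the complex of $\langle Q\mid xy=(x\trid y)x\rangle$ which corresponds to
the $\pi$-set $Q$. Its vertices, edges and faces are indexed by $Q$, $Q^2$ and $Q^3$, with the
boundary maps $\partial$ above. So $H_2^Q(Q)$ is its first homology group modulo the loops
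$(x,x)$. Its fundamental group at $a_i$ is $P_i$, a path being read as in the statement. If
$x=g\cdot a_i$, then the loop $(x,x)$ represents $g^{-1}xg=a_i$.
\end{proof}

\subsection{Peripheral systems}
Suppose that $(\G,I)$ is the comte of a virtual link. Travel once around the $i$-th circle from
$a_i$, meeting labels $y_1,\dots,y_n$ with signs $\ep_1,\dots,\ep_n$. Let
$\deg_i:\pi\to\ZZ$ send the vertices of the $i$-th component to $1$ and the others to $0$. The
\emph{longitude} is
\[
\lambda_i=y_n^{\ep_n}\cdots y_1^{\ep_1}a_i^{-w},
\]
where $w$ is chosen so that $\deg_i\lambda_i=0$. The \emph{peripheral system} is $\pi$ together
with the pairs $(a_i,\lambda_i)$. An \emph{isomorphism} of peripheral systems is an isomorphism
$\varphi:\pi\to\pi'$ such that, after renumbering the components,
\begin{equation}\label{eq:per}
\varphi(a_i)=g_ia_i'g_i^{-1},\qquad \varphi(\lambda_i)=g_i\lambda'_ig_i^{-1}
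\qquad\text{for some }g_i\in\pi'.
\end{equation}

\begin{propo}\label{pr:per}
Two virtual links have isotopic comtes if and only if their peripheral systems are isomorphic.
\end{propo}
\begin{proof}
We first recall the description of $Q$ by cosets, which goes back to \cite{j,m}. Put
$C_i=\langle a_i,\lambda_i\rangle\subset P_i$. The set $X=\coprod_i\pi/C_i$ is a quandle under
$gC_i\trid hC_j=ga_ig^{-1}hC_j$. Send the vertex reached after $j$ steps along the $i$-th circle
to $y_j^{\ep_j}\cdots y_1^{\ep_1}C_i$. This respects the relations, and it defines a
$\pi$-equivariant homomorphism $Q\to X$ taking $a_i$ to $C_i$. Hence $P_i=C_i$ and $Q\cong X$.
In particular $P_i$ is abelian. By Lemma~\ref{lm:hur}, the class $[I]$ has components
$\lambda_i\bmod\langle a_i\rangle$.

An isomorphism $Q\to Q'$ induces an isomorphism $\varphi:\pi\to\pi'$. After renumbering, it
sends $a_i$ to $g_i\cdot a_i'$ for some $g_i$. Thus
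\begin{equation}\label{eq:weak}
\varphi(a_i)=g_ia_i'g_i^{-1},\qquad\varphi(P_i)=g_iP_i'g_i^{-1}.
\end{equation}
Conversely, an isomorphism $\varphi$ satisfying \eqref{eq:weak} is induced by the quandle
isomorphism $hP_i\mapsto\varphi(h)g_iP_i'$. Such a quandle isomorphism carries $[I]$ to $[I']$
exactly when $g_i^{-1}\varphi(\lambda_i)g_i\in\lambda_i'\langle a_i'\rangle$ for all $i$.
Applying $\deg_i$, we see that this condition is \eqref{eq:per}. Since \eqref{eq:per} implies
\eqref{eq:weak}, Theorem~\ref{th:class} finishes the proof.
\end{proof}

\subsection{Classical links}
For a classical link, $(a_i,\lambda_i)$ is a meridian--longitude pair. We use two classical
facts about non-splittable oriented links $L,L'$. If their peripheral systems are isomorphic,
then they are isotopic \cite[Corollary~6.5]{wa}. If their quandles are isomorphic, then $L'$ is
isotopic to $L$ or to $\overline L$ \cite{j,m,fr}. Every link is a split union of non-splittable
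links, which we call its \emph{pieces}.

\begin{corol}\label{co:links}
Let $L,L'$ be arbitrary oriented links in the $3$-sphere.

\textup{(i)} Their comtes are isotopic if and only if $L$ and $L'$ are isotopic.

\textup{(ii)} Their self-indexed graphs are isotopic if and only if $L'$ is obtained from $L$,
up to isotopy, by replacing some pieces $M$ with $\overline M$.
\end{corol}
\begin{proof}
The ``if'' statements follow from \cite{gt}, where it is noted that $M$ and $\overline M$ have
the same graph. For the converses, we have an isomorphism $\varphi:\pi\to\pi'$ satisfying
\eqref{eq:per} in case (i) and \eqref{eq:weak} in case (ii).

The group $\pi$ is the free product of the groups of the pieces. A piece other than the unknot
has irreducible exterior with incompressible boundary. Its group is therefore non-cyclic and
freely indecomposable \cite[Theorem~7.1]{he}. By the Kurosh theorem, these pieces $M$ of $L$
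correspond bijectively to the analogous pieces $M'$ of $L'$, in such a way that $\varphi(\pi_M)$
is conjugate to $\pi_{M'}$. Abelianizing, we see that the renumbering matches the components of
$M$ with those of $M'$.

Fix $M$, and compose $\varphi$ with an inner automorphism so that $\varphi(\pi_M)=\pi_{M'}$.
Apply the retraction $\pi'\to\pi_{M'}$ to \eqref{eq:per} or \eqref{eq:weak}. We obtain the same
conditions for $\pi_M\to\pi_{M'}$, with $g_i\in\pi_{M'}$. In case (i), it follows that $M'$ is
isotopic to $M$. In case (ii), the quandles of $M$ and $M'$ are isomorphic, so $M'$ is isotopic
to $M$ or $\overline M$. Finally, $L$ and $L'$ have equally many components, hence equally many
pieces which are unknots.
\end{proof}

\section{Welded knots with the same comte}
We now show that Corollary~\ref{co:links}(i) does not extend to welded knots.

\subsection{An invariant set of primes}
Call two finite group presentations \emph{equivalent} if they are related by the following
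operations and their inverses.
\begin{itemize}
\item[P1] Add a new generator $x$ and a relation $x=w$, where $w$ is a word in the old generators.
\item[P2] Replace a relator by a word which, modulo the remaining relators, is conjugate to it
or to its inverse.
\end{itemize}
The first is an elementary expansion of the presentation $2$-complex. The second changes an
attaching map by a homotopy, up to orientation. So equivalent presentations have homotopy
equivalent complexes. Note that a generator $x$ with a relation $x=w$, where $w$ does not involve
$x$, can be eliminated by P2 and P1.

Let $\PP$ be a presentation of a group $\pi$, let $\widetilde X$ be the universal cover of its
complex, and let $p$ be a prime. Set $M_p(\PP)=H_2(\widetilde X;\FF_p)$. This is the left
$\FF_p[\pi]$-module of linear relations between the rows of the Fox matrix of $\PP$. The set
\[
\Sigma(\PP)=\{\,p\text{ prime}: M_p(\PP)\text{ is a free }\FF_p[\pi]\text{-module}\,\}
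\]
is a homotopy invariant, since freeness is preserved by any isomorphism of groups.

Consider a Gauss diagram on one circle. We allow extra \emph{marked points} on the circle, and
we require at least one arrowhead or marked point. The \emph{Wirtinger presentation} has a
generator for each arc between consecutive arrowheads or marked points. It has the usual
relation at each arrowhead, and a relation equating the two adjacent generators at each marked
point. No relation is omitted. The following fact is well known in closely related forms,
cf.\ \cite{kf} and \cite[Proposition~2.2]{amy}.

\begin{lemma}\label{lm:inv}
Up to equivalence, the Wirtinger presentation depends only on the welded knot $K$. Hence it
defines an invariant $\Sigma(K)$.
\end{lemma}
\begin{proof}
Inserting a marked point amounts to P1 followed by P2. Exchanging adjacent tails does not change
the presentation. For a Reidemeister move, first put marked points at both ends of each strand
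involved.

After the intermediate arcs are eliminated, a kink from $b$ to $c$ gives the relation
$c=b^{\ep}bb^{-\ep}$ or $c=c^{\ep}bc^{-\ep}$. Either can be replaced by $c=b$ using P2. In the
second and third moves, the lowest strand gives a single relation $c=wbw^{-1}$. In the second
move $w$ is freely trivial. In the third move the words $w$ on the two sides are equal modulo
the relations of the other two strands, and those relations do not change. So P2 applies.
\end{proof}

We also need a way to pass from presentations to diagrams. The next lemma is Kim's
construction \cite{kim}, with the equivalence class and the longitude recorded.

\begin{lemma}\label{lm:real}
Let $W_1,\dots,W_n,Z$ be words in $c_0,\dots,c_n$, where $Z$ has total exponent $0$. Then
\[
\langle c_0,\dots,c_n\mid c_j=W_jc_0W_j^{-1}\ (1\le j\le n),\ \ c_0=Zc_0Z^{-1}\rangle
\]
is equivalent to the Wirtinger presentation of a welded knot with meridian $c_0$ and
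longitude $Z$.
\end{lemma}
\begin{proof}
Put $W_0=1$, $W_{n+1}=Z$, $c_{n+1}=c_0$ and $U_j=W_jW_{j-1}^{-1}$. For $j=n+1,n,\dots,1$ in
turn, use P2 to replace the $j$-th relation by $c_j=U_jc_{j-1}U_j^{-1}$. Place arcs
$c_0,\dots,c_n$ in this order on a circle. Between $c_{j-1}$ and $c_j$, put one arrowhead for
each letter $c_i^{\ep}$ of $U_j$, read from right to left. Give this arrow the sign $\ep$ and put
its tail on $c_i$. If $U_j$ is empty, put a marked point instead. Eliminating the intermediate
arcs from the Wirtinger presentation of this diagram gives our presentation. The longitude is
$U_{n+1}\cdots U_1=Z$.
\end{proof}

\subsection{The construction}
Let $K$ be an oriented classical knot with group $\pi$. Consider the condition
\begin{itemize}
\item[$(*)$] there are a meridian $a\in\pi$ and an element $g\in\pi$ such that the subgroup
$J=\langle a,g\rangle$ is not cyclic and is the normal closure of $a$ in $J$.
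\end{itemize}

This condition holds if $K$ is nontrivial and $\pi$ is generated by a meridian and one more
element, because a meridian normally generates $\pi$. In particular it holds for all nontrivial
$(1,1)$-knots, that is, knots in one-bridge position with respect to a Heegaard torus. Indeed,
the group of such a knot is a quotient of the group of a solid torus minus a trivial arc, which
is free on a meridian and one more element. Torus knots and two-bridge knots are $(1,1)$-knots.
Condition $(*)$ also passes from $K$ to $K\#K'$ for every knot $K'$, since $\pi$ embeds in the
group of $K\#K'$ with meridians going to meridians.

\begin{theor}\label{th:weld}
Let $K$ satisfy $(*)$. For each integer $k\ge1$ there is a welded knot $K_k$ such that

\textup{(i)} $K_k$ and $K$ have isomorphic peripheral systems, and hence isotopic comtes;

\textup{(ii)} $\Sigma(K_k)$ is the set of prime divisors of $k(k+1)$.

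\noindent No $K_k$ is equivalent to a classical knot, and the $K_k$ represent infinitely many
distinct welded knots.
\end{theor}

We prove (i) here and the rest in \S\ref{ss:mod}. Let $a_0,\dots,a_n$ be the consecutive arcs
of a diagram of $K$. After conjugating $J$, we may assume that $a=a_0$. Let $\lambda$ be the
word for the longitude at $a$. Drop the last crossing relation, which follows from the others.
By P2, what remains is equivalent to a presentation
\[
\PP_0=\langle a_0,\dots,a_n\mid a_j=W_ja_0W_j^{-1}\ (1\le j\le n)\rangle
\]
of $\pi$. Its complex has the homotopy type of the exterior of $K$, which is aspherical
\cite{pa}.

Multiplying $g$ by a power of $a$, we may assume that $g$ maps to $1$ under the abelianization
$\pi\to\ZZ$, $a\mapsto1$. We fix a word in the $a_j$ representing $g$. By $(*)$, the element $g$
is a product of conjugates of $a^{\pm1}$ by words in $a,g$. So there is a relation
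\begin{equation}\label{eq:w}
w(a,g)=1\quad\text{in }\pi,\qquad\text{where the exponent sum of $g$ in $w$ is }1.
\end{equation}
Let $\PP_k$ be obtained from $\PP_0$ by adding a generator $\rho$ and two relations:
\begin{equation}\label{eq:pk}
g\rho^kg^{-1}=\rho^{k+1},\qquad a\rho a^{-1}=\rho .
\end{equation}

\begin{lemma}\label{lm:rho}
We have $\rho=1$ in the group of $\PP_k$. Thus $\PP_k$ presents $\pi$.
\end{lemma}
\begin{proof}
Let $d\ge1$ be the number of letters $g^{\pm1}$ in $w$, and put $N=k^d(k+1)^d$. Conjugate
$\rho^N$ by $w$, one letter at a time. A letter $a^{\pm1}$ leaves the exponent unchanged. A
letter $g^{\pm1}$ multiplies it by $((k+1)/k)^{\pm1}$, and the choice of $N$ guarantees the
divisibility needed at each step. By \eqref{eq:w} we get $\rho^N=\rho^{N(k+1)/k}$, so
$\rho^{N/k}=1$.

Thus $\rho$ has a finite order $m$, all of whose prime factors divide $k(k+1)$. The elements
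$\rho^k$ and $\rho^{k+1}$ are conjugate, so they have the same order. This gives
$\gcd(m,k)=\gcd(m,k+1)$. Both numbers must then be $1$, and so $m=1$.
\end{proof}

\begin{lemma}\label{lm:kk}
The presentation $\PP_k$ is equivalent to the Wirtinger presentation of a welded knot $K_k$
with peripheral system $(\pi,a,\lambda)$.
\end{lemma}
\begin{proof}
The relations of $\PP_0$ imply that $\lambda$ commutes with $a$. So by P2 we may replace the
second relation in \eqref{eq:pk} by $a=(\lambda\rho)a(\lambda\rho)^{-1}$. Using P1, add generators
\[
a_j'=(\rho^kW_j)\,a_0\,(\rho^kW_j)^{-1}\qquad(0\le j\le n,\ \ W_0=1).
\]
Then $a_j'=\rho^ka_j\rho^{-k}$. Let $g'$ be the word $g$ with each $a_j$ replaced by $a_j'$. The
first relation in \eqref{eq:pk} says that $\rho=g\rho^kg^{-1}\rho^{-k}$, so by P2 it may be
replaced by $\rho=g(g')^{-1}$. Use this to eliminate $\rho$. The result has the form required in
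Lemma~\ref{lm:real}, with $c_0=a$ and $Z=\lambda g(g')^{-1}$. By Lemma~\ref{lm:rho}, its group is
$\pi$ and $Z$ represents $\lambda$.
\end{proof}

Together with Proposition~\ref{pr:per}, this proves part (i) of Theorem~\ref{th:weld}.

\subsection{The modules $M_p(\PP_k)$}\label{ss:mod}
Fix a prime $p$ and put $R=\FF_p[\pi]$. Knot groups are locally indicable \cite{hs}, and the
group algebra of a locally indicable group over a field has no zero divisors \cite{hi}. So $R$
is a domain. In a domain, an element with a one-sided inverse is a unit.

The rows of the Fox matrix of $\PP_0$ are linearly independent over $R$, because the universal
cover of its complex is contractible. The two relators of \eqref{eq:pk} become freely trivial on
setting $\rho=1$. By Lemma~\ref{lm:rho}, their Fox derivatives with respect to the $a_j$
therefore vanish in $R$. Their derivatives with respect to $\rho$ are $kg-(k+1)$ and $a-1$.
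Hence
\begin{equation}\label{eq:mp}
M_p(\PP_k)\cong\{(\alpha,\beta)\in R^2:\ \alpha\,(kg-(k+1))+\beta\,(a-1)=0\}.
\end{equation}

\begin{lemma}\label{lm:free}
The module $M_p(\PP_k)$ is free if and only if $p$ divides $k(k+1)$.
\end{lemma}
\begin{proof}
If $p$ divides $k(k+1)$, then $kg-(k+1)$ equals $-1$ or $-g$. It is a unit, and the module
\eqref{eq:mp} is isomorphic to $R$.

Suppose that $p$ does not divide $k(k+1)$. Put $c=(k+1)/k\in\FF_p$, so that $c\ne0,1$. Since $R$
is a domain, \eqref{eq:mp} is isomorphic to the left ideal
\[
S=R(a-1)\cap R(g-c).
\]
The class $v$ of $1$ in $R/(R(a-1)+R(g-c))$ satisfies $av=v$ and $gv=cv$. By \eqref{eq:w},
$v=w(a,g)v=cv$, so $v=0$. Thus $R(a-1)+R(g-c)=R$. It follows that $S\oplus R\cong R^2$ and
\[
R/S\cong R/R(a-1)\oplus R/R(g-c).
\]

Let $\Lambda\subset R$ be the group algebra of the commutator subgroup of $\pi$. Both $a$ and $g$
generate the abelianization of $\pi$, so $R=\bigoplus_i\Lambda a^i=\bigoplus_i\Lambda g^i$. Each
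of the two summands of $R/S$ is therefore a free left $\Lambda$-module on the class of $1$. Put
$h=ag^{-1}\in\Lambda$. We obtain an isomorphism of $\Lambda$-modules
\begin{equation}\label{eq:basis}
R/S\cong\Lambda^2,\qquad 1\mapsto(1,1),\quad a=hg\mapsto(1,ch).
\end{equation}

Assume that $S$ is free. Ranks of free modules over $R$ and $\Lambda$ are well defined, thanks
to the augmentation. So $S$ has rank one, say $S=Re$. Multiplying $e$ on the left by a power of
$a$, we can write $e=\sum_{i=0}^d e_ia^i$ with $e_i\in\Lambda$ and $e_0,e_d\ne0$.

By \eqref{eq:basis}, $R/S$ is spanned over $\Lambda$ by $a^{-N},\dots,a^N$ for some $N$. So $S$
contains an element whose highest term is $a^{N+1}$, and an element whose lowest term is
$a^{-N-1}$. Since $\Lambda$ is a domain, the highest term of a product is the product of the
highest terms, and likewise for lowest terms. Hence $e_d$ and $e_0$ are units of $\Lambda$.

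Division by $e$ now shows that $1,a,\dots,a^{d-1}$ span $R/S$ over $\Lambda$. They are
independent, because the highest and lowest degrees of a nonzero multiple of $e$ differ by at
least $d$. By \eqref{eq:basis}, $d=2$, and $(1,1),(1,ch)$ is a basis of $\Lambda^2$. Expressing
$(0,1)$ in this basis gives $u\in\Lambda$ with $u(ch-1)=1$.

Keep only the terms of $u$ which are powers of $h$. We find that $ch-1$ is invertible in the
group algebra of $\langle h\rangle$. But $h\ne1$ because $J$ is not cyclic, and $\pi$ is
torsion-free. So this algebra is the Laurent polynomial ring $\FF_p[h^{\pm1}]$, in which $ch-1$
is not a unit. This contradiction shows that $S$ is not free.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:weld}]
Part (ii) follows from Lemmas~\ref{lm:inv}, \ref{lm:kk} and~\ref{lm:free}. The sets
$\Sigma(K_k)$ are finite, and every prime occurs in one of them. So they take infinitely many
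values, and there are infinitely many distinct $K_k$.

For a classical knot, the Wirtinger presentation is equivalent to an aspherical presentation
with one trivial relator added. Then $M_p$ is free of rank one for every $p$, and $\Sigma$
consists of all primes. Hence no $K_k$ is classical.
\end{proof}

\begin{examp}
The trefoil group has the aspherical presentation $\langle a,b\mid b=(ab)a(ab)^{-1}\rangle$.
For one of the two trefoils the longitude is $\lambda=(ab)^3a^{-6}$. Take $g=b$ and $k=1$. In
the proof of Lemma~\ref{lm:kk} only one new generator $c=\rho b\rho^{-1}$ is needed, and
$\rho=bc^{-1}$. We get
\[
\big\langle a,b,c\ \big|\ b=(ab)a(ab)^{-1},\ \ c=(bc^{-1}ab)a(bc^{-1}ab)^{-1},\ \
a=(\lambda bc^{-1})a(\lambda bc^{-1})^{-1}\big\rangle .
\]
Lemma~\ref{lm:real} turns this into an explicit Gauss diagram. Its welded knot has the
peripheral system of the trefoil. It has $\Sigma=\{2\}$, whereas for the trefoil $\Sigma$ is the
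set of all primes.
\end{examp}

\subsection{Remark}
Theorem~\ref{th:weld} does not cover every classical knot. In particular, we do not decide
whether a welded knot with the peripheral system of the unknot must be trivial. The invariant
$\Sigma$ cannot settle this. For such a knot $\FF_p[\pi]$ is a principal ideal domain, and the
submodule $M_p$ of a free module is always free.

\end{document}
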